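\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}

\title{A Short Proof of Stable Phase Retrieval on Atolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase retrieval asks for a function $F$, up to a unimodular factor, given only
$|F|$. Alaifari, Daubechies, Grohs and Yin showed that this is a stable problem
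if $F$ is holomorphic up to a weight and is bounded below on an atoll, a domain
with holes called lagoons. The modulus need only be measured on the atoll,
while the error is also controlled in the lagoons.

We give a short proof for all $1\le p\le\infty$. A single estimate on the atoll
deals with the nonlinearity, and the maximum principle then fills in the
lagoons. Hardy spaces, conformal maps, the trace theorem and the search for a
good sampling point are no longer needed to obtain a finite, explicit constant.
We also recover the original formula for the constant. That formula needs a
correction on atolls of small area, as we show by an example.
\end{abstract}

\section{Introduction}

\subsection{Problem Formulation}

Let $F_1,F_2$ be complex-valued functions on a planar domain $D$, for instance
the Gabor transforms of two signals. Phase retrieval is stable at $F_1$ if
closeness of $|F_2|$ to $|F_1|$ forces $e^{\ii\alpha}F_2$ to be close to $F_1$
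for some $\alpha\in\R$. For frames in infinite-dimensional spaces this never
holds uniformly \cite{CCD,AG}. The typical obstruction is a function made of
well-separated pieces, whose phases can be changed independently with almost no
effect on the modulus.

\subsection{Earlier Work}

Alaifari, Daubechies, Grohs and Yin \cite{ADGY} proposed to allow one phase for
each piece, and proved stability on each piece in their Theorem~3.1. (All
references to \cite{ADGY} are to the arXiv text.) They study the quotient
$F_2/F_1$ by means of the identity $|g'|=|\nabla|g||$ for holomorphic $g$. This
is combined with a Poincar\'e inequality anchored at a carefully selected
point, a Hardy space estimate on each lagoon, and the Sobolev trace theorem.

Grohs and Rathmair \cite{GR1,GR2} developed the quotient method with weighted
Poincar\'e inequalities. The shortest form of it that we know is
\cite[Theorem~2.3]{GR2}, which needs no base point. It uses the data on all of
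$D$, weighted by $|\nabla|F_1||/|F_1|$, so it does not recover a function in
lagoons where nothing is measured. More recent papers obtain stability of Gabor
phase retrieval without a derivative of the data, on bounded domains
\cite{APTW} and at the Gaussian \cite{BDPRT,BR}. We do not use these results.

\subsection{The Atoll Theorem}

We work in the setting of \cite{ADGY}, and write $\Oo(D)$ for the holomorphic
functions on $D$.

\begin{definition}
Let $D\subset\C$ be a bounded domain. Let $D_0^1,\dots,D_0^l$, $l\ge0$, be
simply connected domains (\emph{lagoons}) whose closures are disjoint and lie
in $D$. Put $L:=\bigcup_i\overline{D_0^i}$ and call $D_+:=D\setminus L$ the
\emph{atoll}. The atoll and the lagoons are assumed to be Lipschitz domains.
Given $0<\delta\le\Delta$, we call $F\in C^1(D)$ an \emph{atoll function} if
\[
 \max\{|F|,|\nabla|F||\}\le\Delta\ \text{ on }D,\qquad
 |F|\ge\delta\ \text{ on }D_+ .
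\]
\end{definition}

Fix a continuous weight $\eta:D\to\C$ and put
$\Oo_\eta:=\{H\in C^1(D):\eta H\in\Oo(D)\}$. We assume that $\eta\not\equiv0$
and that $\eta$ has no zero in $L$. Both conditions are implicit in
\cite{ADGY}: otherwise holomorphy of $\eta H$ says nothing, or the constant
below is not finite. Fix also $1\le p\le\infty$ and abbreviate
\[
 \|u\|_p:=\|u\|_{L^p(D_+)},\qquad \|u\|_{1,p}:=\|u\|_p+\|\nabla u\|_p,\qquad
 G:=|F_2|-|F_1| .
\]
The estimate to be proved is
\begin{equation}\label{eq:goal}
 \inf_{\alpha\in\R}\|F_1-e^{\ii\alpha}F_2\|_{L^p(D)}
 \le C\,\frac{\Delta^2}{\delta^2}\,\|G\|_{1,p}.
\end{equation}
In \cite{ADGY}, $C$ is expressed through a point $z_0\in D_+$ and the best
constants in the inequalities
\begin{align*}
 \|g-g(z_0)\|_p&\le C^a_{poinc}\|g'\|_p
   &&\text{for }g\in\Oo(D_+),\\
 |D_+|^{1/p}|G(z_0)|&\le C_{samp}\|G\|_p
   &&\text{for the given }G,\\
 \|u\|_{L^p(\partial D_+)}&\le C_{trace}\|u\|_{1,p}
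   &&\text{for }u\in W^{1,p}(D_+),\\
 \|h\|_{L^p(D_0^i)}&\le C^i_{bound}\|h\|_{L^p(\partial D_0^i)}
   &&\text{for }h\text{ holomorphic near }\overline{D_0^i}.
\end{align*}
With $\var_i:=\max_{\partial D_0^i}|\eta|\big/\inf_{D_0^i}|\eta|$, set
\[
 A_0:=C^a_{poinc}+C_{samp},\qquad
 \Lambda:=C_{trace}\sum_{i=1}^lC^i_{bound}\var_i .
\]

\begin{theorem}\label{thm:atoll}
Let $F_1,F_2\in\Oo_\eta$, where $F_1$ is an atoll function, and let
$z_0\in D_+$. Then \eqref{eq:goal} holds with
\begin{equation}\label{eq:corrected}
 C=A_0+(1+2A_0)\Lambda .
\end{equation}
It also holds with
\begin{equation}\label{eq:printed}
 C=c\,A_0(1+\Lambda),
\end{equation}
where $c=2+3|D_+|^{-1/2}$. If $l=0$ or $p=\infty$, one may take $c=1$.
\end{theorem}

Formula \eqref{eq:printed} is the one in \cite[Theorem~3.1]{ADGY}, where $c$ is
said to be uniform. Theorem~\ref{thm:atoll} gives a uniform $c$ if there are no
lagoons, if $p=\infty$, or if the area of the atoll is bounded below. In the
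remaining case that assertion is false (Proposition~\ref{prop:small}). The
cause is an omitted term: Step~2 of the proof in \cite{ADGY} bounds
$\|g-g(z_0)\|_{1,p}$ by $C^a_{poinc}\|g'\|_p$, leaving out the gradient part of
the norm. Restoring it gives \eqref{eq:corrected} up to an absolute factor. The
applications in \cite{ADGY} are unaffected, because they replace $C_{samp}$ by
a numerical constant.

\subsection{Proof Strategy}

\begin{itemize}
\item After division by $|F_1|$, the error $|F_1-e^{\ii\alpha}F_2|$ and the
data $G$ have gradients of equal length on the atoll. One use of Poincar\'e's
inequality therefore bounds the error there. The quotient and the gradient
identity are from \cite{ADGY}. Choosing $\alpha$ from a best constant
approximation, which removes the sampling point, is from \cite{GR2}.

\item The lagoons require no further nonlinear estimate. The error lies in the
vector space $\Oo_\eta$, and \emph{every} element of that space is controlled
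in the lagoons by its values on the atoll. This follows from the maximum
principle and the mean value property. It is a classical observation, the
easiest case of the theory of dominating sets \cite{Lue}, and here it replaces
the boundary analysis of \cite{ADGY}.
\end{itemize}

These two points give a finite constant (Corollary~\ref{cor:free}) from basic
complex analysis and the classical Poincar\'e inequality alone. The four
constants of \cite{ADGY} enter only through their definitions, in order to
recover the formulas \eqref{eq:corrected} and \eqref{eq:printed}.

\subsection{Outline}

Section~\ref{sec:prep} treats the lagoons. Section~\ref{sec:main} states the
main estimate, deduces Theorem~\ref{thm:atoll}, and gives examples.
Section~\ref{sec:proof} proves the main estimate. The proof of
Theorem~\ref{thm:atoll} does not depend on the examples in
Sections~\ref{sec:annulus}--\ref{sec:small}.

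\section{Preparatory Results}\label{sec:prep}

We write $B_r(z)$ for an open disc. The moduli that occur below are locally
Lipschitz, and their gradients are taken almost everywhere.

\subsection{The Poincar\'e Constant}

Let $C_P$ be the best constant in
\[
 \min_{a\in\C}\|g-a\|_p\le C_P\|g'\|_p,\qquad g\in\Oo(D_+)\cap L^p(D_+).
\]
It is finite by the classical Poincar\'e inequality \cite{Leo}: on a bounded
Lipschitz domain $\Omega$, every $u\in W^{1,p}(\Omega)$ with mean $u_\Omega$
satisfies
$\|u-u_\Omega\|_{L^p(\Omega)}\le C(p,\Omega)\|\nabla u\|_{L^p(\Omega)}$.

\subsection{Filling the Lagoons}

\begin{lemma}\label{lem:fill}
Let $0<2d<\dist(L,\partial D)$ and $L_t:=\{z:\dist(z,L)\le t\}$. Every
$H\in\Oo_\eta$ satisfies
\begin{equation}\label{eq:fill}
 \|H\|_{L^p(L)}\le K\|H\|_p
\end{equation}
with
\[
 K=\Big(\frac{|L|}{\pi d^2}\Big)^{1/p}\,
   \frac{\max_{L_{2d}}|\eta|}{\min_L|\eta|}.
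\]
\end{lemma}

\begin{proof}
Put $h=\eta H$. The maximum of $|h|$ on $L_d$ is attained at a point $\zeta$
with $\dist(\zeta,L)=d$. Since $B_d(\zeta)\subset L_{2d}\setminus L\subset D_+$,
the mean value property and H\"older's inequality give
\[
 \max_L|h|\le|h(\zeta)|\le(\pi d^2)^{-1/p}\|h\|_{L^p(B_d(\zeta))}
 \le(\pi d^2)^{-1/p}\max_{L_{2d}}|\eta|\cdot\|H\|_p .
\]
Multiply by $|L|^{1/p}/\min_L|\eta|$.
\end{proof}

Let $C_{fill}$ be the best constant in the weaker inequality
\begin{equation}\label{eq:Cfill}
 \|H\|_{L^p(L)}\le C_{fill}\,\big\||H|\big\|_{1,p},\qquad H\in\Oo_\eta ,
\end{equation}
with $C_{fill}=K=0$ if there are no lagoons. The lemma gives
$C_{fill}\le K<\infty$. We also have
\begin{equation}\label{eq:compare}
 C_{fill}\le\Lambda,
\end{equation}
because the definitions, applied to $h=\eta H$ and $u=|H|$, give
\[
 \|H\|_{L^p(D_0^i)}\le C^i_{bound}\var_i\|H\|_{L^p(\partial D_0^i)}
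 \le C^i_{bound}\var_i\,C_{trace}\big\||H|\big\|_{1,p}.
\]

\section{Stability from Holomorphic Measurements}\label{sec:main}

The following estimate is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $F_1,F_2\in\Oo_\eta$, where $F_1$ is an atoll function, and put
$N:=\Delta^2\delta^{-2}\|G\|_{1,p}$. Let $A$ be either $1+2C_P$ or, for any
$z_0\in D_+$, the number $A_0$. Then for some $\alpha\in\R$ the error
$H=F_1-e^{\ii\alpha}F_2$ satisfies
\begin{equation}\label{eq:main}
 \|H\|_p\le AN,\qquad \big\||H|\big\|_{1,p}\le(1+2A)N .
\end{equation}
\end{theorem}

Since $H\in\Oo_\eta$, we can insert \eqref{eq:main} into \eqref{eq:fill} or
\eqref{eq:Cfill} and add the contribution of $D_+$.

\begin{corollary}\label{cor:free}
Estimate \eqref{eq:goal} holds with $C=A+(1+2A)C_{fill}$. It also holds with
$C=A(1+K)$ for any $K$ such that \eqref{eq:fill} is valid on $\Oo_\eta$. In
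particular it holds with the finite constant $(1+2C_P)(1+K)$, where $K$ is as
in Lemma~\ref{lem:fill}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:atoll}]
Take $A=A_0$ in the corollary. Then \eqref{eq:compare} gives
\eqref{eq:corrected}. Next, test the definition of $C^a_{poinc}$ on $g(z)=z$.
Among sets of given area, a disc about $z_0$ minimizes the mean of $|z-z_0|$,
so
\[
 A_0\ge\frac1{|D_+|}\int_{D_+}|z-z_0|
 \ge\frac23\Big(\frac{|D_+|}{\pi}\Big)^{1/2}\ge\frac13|D_+|^{1/2}.
\]
Hence $1+2A_0\le(2+3|D_+|^{-1/2})A_0$, which gives \eqref{eq:printed}. If
$l=0$, then $\Lambda=0$ and $c=1$ suffices. If $p=\infty$, the maximum
principle gives \eqref{eq:fill} with $K=\max_i\var_i$. This is at most
$\Lambda$, because constant functions show that $C^i_{bound},C_{trace}\ge1$. So
again $c=1$ suffices.
\end{proof}

\begin{remark}\label{rem:necessary}
The constant $C_{fill}$ cannot be avoided. Suppose that, for one atoll function
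$F_1$ and all $F_2\in\Oo_\eta$, the left side of \eqref{eq:goal} is at most
$C'\|G\|_{1,p}$. Taking $F_2=tH$, dividing by $t$ and letting $t\to\infty$
shows that $C'\ge C_{fill}$.
\end{remark}

\subsection{Example I: Discs and Annuli}\label{sec:annulus}

Let $p=2$ and $D=B_s(z_1)$, with one lagoon $B_r(z_1)$, $0<r<s$, or with none,
in which case we put $r=0$. Translate so that $z_1=0$. For
$g=\sum_na_nz^n\in\Oo(D_+)$, orthogonality on circles gives
\[
 \|g-a_0\|_2^2=\sum_{n\ne0}|a_n|^2\|z^n\|_2^2\le\|zg'\|_2^2\le s^2\|g'\|_2^2 .
\]
Thus $C_P\le s$, and \eqref{eq:goal} holds with
\begin{equation}\label{eq:annulus}
 C=(1+2s)(1+K).
\end{equation}
If $|\eta|$ is radial and positive, the best $K$ in \eqref{eq:fill} is given by
\begin{equation}\label{eq:radial}
 K^2=\int_L|\eta|^{-2}\Big/\int_{D_+}|\eta|^{-2}.
\end{equation}
Indeed, the mean of $|\eta H|^2$ over the circle $|z|=t$ is nondecreasing in
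$t$. Comparing it with its value at $t=r$ in both integrals of $|H|^2$ gives
\eqref{eq:fill}, with equality when $\eta H$ is constant.

\subsection{Gabor and Cauchy Wavelet Measurements}

We keep the domain of Section~\ref{sec:annulus}, with center
$z_1=x_1+\ii y_1$, and write $z=x+\ii y$. For several atolls one adds the
estimates, with one phase for each atoll.

Up to a reflection in $y$, the Gabor transform of $f\in L^2(\R)$ is
\[
 F(z)=\int_\R f(t)e^{-\pi(t-x)^2}e^{2\pi\ii ty}\,dt
     =e^{-\pi x^2}\int_\R f(t)e^{-\pi t^2+2\pi tz}\,dt .
\]
So $\eta F$ is entire for
$\eta(z)=\exp\big(\pi(x^2-z^2/2-\overline{z_1}z+|z_1|^2/2)\big)$, and
$|\eta(z)|=e^{\pi|z-z_1|^2/2}$. By \eqref{eq:radial}, the constant
\eqref{eq:annulus} applies with
\[
 K=\Big(\frac{e^{\pi r^2}-1}{1-e^{-\pi(s^2-r^2)}}\Big)^{1/2}.
\]
The function $H=1/\eta$ is the transform of a shifted and modulated Gaussian,
and $|\nabla|H||\le\pi s|H|$ on $D$. The argument of
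Remark~\ref{rem:necessary} therefore shows that every stability constant $C'$
is at least $K/(1+\pi s)$.

The Cauchy wavelet transform of order $\sigma$ is
\[
 F(z)=y^{\sigma+1/2}\int_0^\infty\omega^\sigma\widehat f(\omega)
 e^{2\pi\ii z\omega}\,d\omega,\qquad y>0 .
\]
Here $\eta=y^{-\sigma-1/2}$ and $s\le y_1$. Lemma~\ref{lem:fill} with
$d=(s-r)/4$ shows that \eqref{eq:annulus} applies with
\[
 K=\frac{4r}{s-r}\Big(\frac{4}{1-r/y_1}\Big)^{\sigma+1/2}.
\]

\subsection{Example II: A Small Atoll}\label{sec:small}

This example explains why $c$ depends on the area in Theorem~\ref{thm:atoll}.

\begin{proposition}\label{prop:small}
Let $1\le p<\infty$. There is no $c$ depending only on $p$ for which
\eqref{eq:goal} holds on all atolls with the constant \eqref{eq:printed}. This
is so even for $F_1=\eta=1$ and a single circular lagoon.
\end{proposition}

\begin{proof}
Constants implied by $\lesssim$ depend only on $p$. For $n\ge2$ put
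\[
 U=\{1<|z|<2,\ \re z>0\},\qquad \Omega=U\cup\{1<|z|<1+e^{-2np}\}.
\]
The Lipschitz domain $\Omega$ has area and perimeter comparable to $1$. We take
$D_+=\varepsilon\Omega$, with lagoon $B_\varepsilon(0)$ and
$z_0=3\varepsilon/2$, where $\varepsilon\le1$ is chosen below.

Let $g\in\Oo(\Omega)$ with $g(3/2)=0$. Poincar\'e's inequality on the fixed
domain $U$ and the mean value property on $B_{1/2}(3/2)$ give
$\|g\|_{L^p(U)}\lesssim\|g'\|_{L^p(U)}$. For almost every
$z\in\Omega\setminus U$ we have $-z\in U$ and
\[
 |g(z)|\le|g(-z)|+\int_{|\zeta|=|z|}|g'(\zeta)|\,|d\zeta| .
\]
H\"older's inequality and integration in polar coordinates yield
$\|g\|_{L^p(\Omega)}\lesssim\|g'\|_{L^p(\Omega)}$. After scaling,
$C^a_{poinc}\lesssim\varepsilon$.

For $u\in W^{1,p}(\Omega)$, apply the trace and Poincar\'e inequalities
\cite{Leo} to $u-u_\Omega$, and bound the constant $u_\Omega$ directly. This
gives
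\[
 \|u\|_{L^p(\partial\Omega)}\lesssim\|u\|_{L^p(\Omega)}
 +T_n\|\nabla u\|_{L^p(\Omega)}
\]
for some $T_n\ge1$. With $\varepsilon=1/T_n$, scaling gives
$C_{trace}\lesssim\varepsilon^{-1/p}$. Circular means of $|h|^p$ are
nondecreasing for holomorphic $h$, so $C^1_{bound}\le\varepsilon^{1/p}$. Hence
$\Lambda\lesssim1$.

Now let $f(z)=e^{-nz}-e^{-3n/2}$, $F_2(z)=1+f(z/\varepsilon)$ and
$\delta=\Delta=1$. Then $G(z_0)=0$, so $C_{samp}=0$ and
$A_0(1+\Lambda)\lesssim\varepsilon$. We have $|f|+|f'|\lesssim n$ on $U$. On
$\Omega\setminus U$, whose area is $\lesssim e^{-2np}$, we have
$|f|+|f'|\lesssim ne^{2n}$. Therefore
$\|G\|_{1,p}\lesssim n\varepsilon^{2/p-1}$, and the right side of
\eqref{eq:goal} is $\lesssim cn\varepsilon^{2/p}$.

On the part of the lagoon where $\re z<-\varepsilon/2$ we have
$|F_1-e^{\ii\alpha}F_2|\ge e^{n/2}-2$ for every $\alpha$. Thus \eqref{eq:goal}
would imply $e^{n/2}-2\lesssim cn$, which fails for large $n$.
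\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the identity of \cite[Lemma~4.1]{ADGY}, which can be seen without
differentiating a square root.

\begin{lemma}\label{lem:key}
If $g$ is holomorphic on a domain, then $|\nabla|g||=|g'|$ almost everywhere.
\end{lemma}

\begin{proof}
We may assume $g\not\equiv0$. Fix $z$ with $g(z)\neq0$ and multiply $g$ by a
unimodular constant so that $g(z)>0$. Then $|g|-\re g$ has a minimum at $z$, so
at that point $|\nabla|g||=|\nabla\re g|=|g'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $M:=N/\Delta$ is finite. All functions are considered on
$D_+$.

\medskip\noindent\textbf{Step 1.}
The quotient $Q=F_2/F_1=(\eta F_2)/(\eta F_1)$ is continuous and meromorphic,
hence holomorphic. Put $w=|Q|-1=G/|F_1|$. By Lemma~\ref{lem:key},
\[
 |w|\le\frac{|G|}{\delta},\qquad
 |Q'|=|\nabla w|\le\frac{|\nabla G|}{\delta}+\frac{\Delta|G|}{\delta^2}.
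\]
Since $\delta\le\Delta$, both $\|w\|_p$ and $\|Q'\|_p$ are at most $M$.

\medskip\noindent\textbf{Step 2.}
For $a=|a|e^{-\ii\alpha}\in\C$, the function $g=Q-e^{-\ii\alpha}$ satisfies
$|g|\le|Q-a|+\big||a|-1\big|$. If $A=1+2C_P$, let $a$ minimize $\|Q-a\|_p$ and
use $\big||a|-1\big|\le|Q-a|+|w|$. If $A=A_0$, let $a=Q(z_0)$ and use
$\big||a|-1\big|\le|G(z_0)|/\delta$. In either case Step~1 and the definition
of the constants give $\|g\|_p\le AM$.

\medskip\noindent\textbf{Step 3.}
We have $|H|=|F_1|\,|g|$, and $|\nabla|g||=|Q'|$ by Lemma~\ref{lem:key}.
Therefore
\[
 \|H\|_p\le\Delta\|g\|_p\le AN,\qquad
 \big\|\nabla|H|\big\|_p\le\Delta\big(\|g\|_p+\|Q'\|_p\big)\le(A+1)N .
\]
This proves \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ADGY}
R.~Alaifari, I.~Daubechies, P.~Grohs, and R.~Yin.
\newblock Stable phase retrieval in infinite dimensions.
\newblock {\em Found. Comput. Math.}, 19:869--900, 2019. arXiv:1609.00034.

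\bibitem{AG}
R.~Alaifari and P.~Grohs.
\newblock Phase retrieval in the general setting of continuous frames for
Banach spaces.
\newblock {\em SIAM J. Math. Anal.}, 49:1895--1911, 2017.

\bibitem{APTW}
R.~Alaifari, B.~Pineau, M.~A. Taylor, and M.~Wellershoff.
\newblock Cheeger's constant for the Gabor transform and ripples.
\newblock arXiv:2512.18058, 2025.

\bibitem{BDPRT}
S.~Bertolini, J.~de~Dios~Pont, B.~Pineau, M.~A. Taylor, and J.~P.~G. Ramos.
\newblock $L^2$-stability for STFT phase retrieval.
\newblock arXiv:2605.20527, 2026.

\bibitem{BR}
C.~Bortolotto and J.~P.~G. Ramos.
\newblock A complex-analytic proof of square-restricted stable phase retrieval
in Fock space.
\newblock arXiv:2608.26365, 2026.

\bibitem{CCD}
J.~Cahill, P.~G. Casazza, and I.~Daubechies.
\newblock Phase retrieval in infinite-dimensional Hilbert spaces.
\newblock {\em Trans. Amer. Math. Soc. Ser. B}, 3:63--76, 2016.

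\bibitem{GR1}
P.~Grohs and M.~Rathmair.
\newblock Stable Gabor phase retrieval and spectral clustering.
\newblock {\em Comm. Pure Appl. Math.}, 72:981--1043, 2019. arXiv:1706.04374.

\bibitem{GR2}
P.~Grohs and M.~Rathmair.
\newblock Stable Gabor phase retrieval for multivariate functions.
\newblock {\em J. Eur. Math. Soc.}, 24:1593--1615, 2022. arXiv:1903.01104.

\bibitem{Leo}
G.~Leoni.
\newblock {\em A First Course in Sobolev Spaces}.
\newblock American Mathematical Society, second edition, 2017.

\bibitem{Lue}
D.~H. Luecking.
\newblock Inequalities on Bergman spaces.
\newblock {\em Illinois J. Math.}, 25:1--11, 1981.

\end{thebibliography}

\end{document}
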